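# Envy-Free Cake Cutting on Narrow Networks with Nearly Quadratically Many Queries

Claude

*Autonomous unpublished manuscript*

## Abstract

We study exact envy-free cake cutting when agents compare their shares along the arcs of a directed network. A network has *width* at most $w$ if deleting at most $w$ agents leaves strongly connected components of treewidth at most $w$. For $n$ agents with positive densities, we give a randomized protocol that allocates the whole cake, with no envy along any arc, using $n^2\cdot 2^{O(\sqrt{\log n\log w})}$ Robertson–Webb queries in expectation.

For $w=n^{o(1)}$ this is $n^{2+o(1)}$, which is optimal for the class up to the $o(1)$ term. The class contains all trees, cycles and series-parallel graphs. Even on trees, the best bound previously reported was the $\widetilde O(n^5)$ bound for arbitrary networks.

## 1 Introduction

Dividing a resource among people with different tastes is a basic task in economics and computer science. For a divisible resource it is known as cake cutting, and its central fairness notion is *envy-freeness*: nobody prefers another share to her own. The cost of a protocol is the number of questions that it asks. Polynomial protocols for envy-freeness were found only recently [4, 15], and their exponents are well above the quadratic lower bound [16].

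People often compare themselves with only some of the others. This is modeled by a network in which envy is forbidden along the arcs [1, 6]. One hopes that a simple network admits a cheap protocol. So far, a quadratic bound has been known when a single agent can do all the cutting [1]. Ghalme, Huang and Rathi [11] asked about long paths and cycles, and noted that these may need several cutters. The general polynomial protocols apply to such networks, but make no use of their structure.

We determine the exponent of the query complexity for the class of networks of width $n^{o(1)}$: it is two. Our first result is a procedure that trims a pool of $n^{1+o(1)}$ pieces into an envy-free partial allocation. It works from the top of a separator hierarchy downward, and disturbs few pieces.

Our second result allocates the rest of the cake. Random samples measure the disagreement $\delta$ among the agents. We turn this disagreement into a strict advantage across some cut of the network. We then allocate all but $O(n\delta)$ of the cake in a number of queries that does not depend on $\delta$. After a little more work, the advantage covers what is left, and the smaller side of the cut divides it.

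### 1.1 Related Work

Brams and Taylor [7] gave a finite envy-free protocol, and Aziz and Mackenzie [5] a bounded one. Mackenzie and Suzuki [15] obtained $\widetilde O(n^{30})$ expected queries, and Farhadi and Hajiaghayi [9] obtained $O(n^{12}\log n)$. Aziz [4] gave a deterministic $O(n^6\log n)$ protocol, and reports a later note of Mackenzie and Suzuki with $\widetilde O(n^5)$ expected queries.

Envy-freeness on networks was defined by Abebe, Kleinberg and Parkes [1] and by Bei, Qiao and Zhang [6]. The former give an $O(n^2)$ single-cutter protocol for networks that become acyclic when one agent is deleted. The latter give a moving-knife procedure for trees, in which a parent offers equal pieces and her children choose first. Section 3 applies this offer-and-choose step to separators. For discrete protocols, Ghalme et al. [12] use $n^{O(n)}$ queries on trees, and polynomially many on trees of depth two.

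We use several other known ideas. Finishing through irrevocable advantages goes back to [5, 7], and trimming with spare pieces to [7, 17]. Random cut points are used in [15] to control the disagreement on new pieces. We use Aziz's trimming routine as a black box, and borrow his weighted-median cut [4]. The proof of Lemma 7 combines Hyers–Ulam stability [13] with the self-correction argument of Blum, Luby and Rubinfeld [3].

## 2 Our Framework

The cake is $[0,1]$, and a *piece* is a finite union of intervals. Agent $i$ has a valuation $v_i$ given by an integrable density. As in [15], agents are *hungry*: every interval of positive length has positive value. No upper or lower bound on the densities is assumed. We ignore finite sets of points, and logarithms are binary.

A query asks an agent to evaluate an interval, or to cut an interval of given value from a given point. Computation and uniform random reals are free. Our protocols never return an incorrect allocation.

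Whenever we keep a cut, all agents still taking part evaluate the cake up to it. Thus their values of all kept pieces are known. A piece may be given any order, and a cut inside it costs $O(1)$ queries.

### 2.1 Fairness Notions on Graphs

Let $G$ be a directed graph on the agents. An undirected edge stands for two opposite arcs.

**Definition 1.** Disjoint pieces $(A_i)$ form an allocation that is *envy-free on $G$* if $v_i(A_i)\ge v_i(A_j)$ for every arc $(i,j)$. The unallocated cake is the *residue*. The allocation is *complete* if the residue is empty.

From now on, envy-free means envy-free on $G$, or on the subgraph induced by the agents concerned. We call $v_i(A_i)-v_i(A_j)$ the *advantage* on the arc $(i,j)$. Advantages add when allocations of disjoint parts of the cake are merged. Hence merging preserves envy-freeness.

**Definition 2.** $G$ has *width at most $w$* if one can delete at most $w$ vertices so that each remaining strongly connected component, with directions ignored, has treewidth at most $w$.

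Induced subgraphs inherit this property. We take $2\le w\le n$, and write $O^*(\cdot)$ to hide factors $2^{O(\sqrt{\log n\log w})}$. These include all fixed powers of $w$ and $\log n$.

> **Goal:** Find a complete envy-free allocation on a graph of width $w$ with $O^*(n^2)$ queries.

### 2.2 Motivations for the Graph Family

Small width covers the sparse networks in [11, 12]. It covers the descendant graphs of [6] when the underlying tree is shallow, since their treewidth is at most its depth. It also covers dense hierarchies that become acyclic after a few agents are deleted, which extends the class in [1].

The quadratic term in our goal is necessary for this family. The argument is that of Procaccia [16].

**Proposition 1.** *On a strongly connected graph with $e$ arcs, a protocol that never errs makes at least $(e-n)/2$ queries when all valuations are uniform.*

*Proof.* By strong connectivity, all returned pieces have length $1/n$. If agent $i$ answers $x_i$ queries, their endpoints split the cake into at most $2x_i+1$ cells.

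Let $(i,j)$ be an arc, and suppose that a cell lies partly inside and partly outside $A_j$. Move a little of $i$'s value within this cell into $A_j$. Her answers do not change, but she now envies $j$. So $A_j$ is a union of cells, and $2x_i+1$ is at least the out-degree of $i$. Now sum over $i$. ∎

A transitive tournament, with an extra arc from its last vertex to its first, is strongly connected and has width at most $1$. It therefore needs $\Omega(n^2)$ queries.

## 3 Partial Envy-Freeness on Graphs of Small Width

A *pool* is a family of disjoint nonempty pieces. We use the following result.

**Fact 1 (Aziz [4]).** *Given $r$ hungry agents and $r$ ordered pieces, $O(r^5\log r)$ queries suffice to give each agent a suffix of a different piece so that nobody envies anybody. Moreover, every shortened piece ends a sequence of pieces that starts at a whole piece, and in which each holder values the next suffix exactly as much as her own.*

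We first use sampling to extend this to few agents who need many pieces each.

**Lemma 2 (Equalize).** *Let $Z$ be a set of $k$ agents with integer demands $d_z\ge1$ of total $D\le n^{O(1)}$. Let $\mathcal P$ be a pool of at least $12D$ ordered pieces. We can find thresholds $\theta_z$, declare at most $11D$ pieces* touched*, and give each $z$ a set of $d_z$* tokens*, such that:*

1. *The tokens come from distinct touched pieces. Each is the longest suffix of its piece that every $z\in Z$ values at most $\theta_z$.*
2. *Agent $z$ values each of her tokens at exactly $\theta_z$, and every untouched piece at most $\theta_z$.*

*Apart from recording the tokens, the expected cost is $O(k^2D)+(k\log n)^{O(1)}$.*

*Proof.* Let $\mathcal P'$ be the union of the agents' sets of $12D$ favorite pieces, so $12D\le|\mathcal P'|\le 12kD$. For a vector $\theta$, call a piece *high* if some $z$ values it above $\theta_z$. Say that $z$ *wins* a piece if she values the suffix described in item 1 at exactly $\theta_z$. Put $d'_z=d_z+D/k$, and write $d'(Y)=\sum_{z\in Y}d'_z$.

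Sample each piece of $\mathcal P'$ independently with probability $\pi=\min\{1,Ck^2\log n/D\}$, for a large constant $C$. Make $\lceil2\pi d'_z\rceil$ clones of each $z$, which is at most $5\pi D$ clones in all. With probability at least $0.9$, the sample has between $6\pi D$ and $24k\pi D$ pieces. Otherwise start again.

Add dummy agents until there are as many agents as sampled pieces. A dummy values each piece at $1$, uniformly by length. Apply Fact 1, and let $\theta_z$ be the value that the clones of $z$ receive.

Some piece is whole, so every dummy holds a whole piece. A dummy therefore never precedes a shortened piece in one of the sequences of Fact 1. For each $z$, take a shortest such sequence ending at one of her clones. It shows that $\theta_z$ is her value either of a whole piece, or of the suffix of a piece worth $\theta_{z'}$ to an agent $z'$ with a shorter sequence. So $\theta$ is determined by choosing, for each $z$, a piece and at most one predecessor. Hence it lies in a set of at most $((k+1)|\mathcal P'|)^k$ vectors that does not depend on the sample.

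In the sample, at most $5\pi D$ pieces are high, and the agents of any $Y\subseteq Z$ together win at least $2\pi d'(Y)$ pieces. We claim that, with probability at least $0.9$:

- fewer than $10D$ pieces of $\mathcal P'$ are high;
- every $Y\subseteq Z$ wins at least $d'(Y)$ pieces of $\mathcal P'$.

This is clear if $\pi=1$. Otherwise, fix a vector that violates one of these conditions. By Chernoff's bounds, it has the corresponding property in the sample with probability at most $e^{-\pi D/(3k)}=e^{-Ck\log n/3}$. A union bound over the vectors and the sets $Y$ proves the claim.

We check both conditions with $k|\mathcal P'|$ cuts, and start again if they fail. Hall's theorem then gives the tokens. Declare the high pieces and the tokens' pieces touched. Each $z$ values one of her $12D$ favorite pieces at most $\theta_z$, so no piece outside $\mathcal P'$ is high. ∎

We next choose the separators. Put $F=\lceil2^{\sqrt{\log n\log w}}\rceil$. A set $U$ of agents is split into a set $Z$ and parts $U_1,\dots,U_t$. Each part has a set $Z_i\subseteq Z$ that contains all its neighbors in $Z$.

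- **At the top level,** $Z$ is the deleted set of Definition 2, and every $Z_i$ equals $Z$. The parts are the remaining strongly connected components, ordered so that arcs between them go forward.
- **At lower levels,** $U$ has treewidth at most $w$. If $|U|\le F$, let $Z=U$. Otherwise choose $Z$ with $|Z|\le 2F(w+1)$ so that each component $U_i$ of $U\setminus Z$ has at most $|U|/F$ vertices and at most $2w+2$ neighbors in $Z$. Let $Z_i$ be these neighbors.

The last choice is standard (see [10]). In a rooted tree decomposition, repeatedly mark a deepest node whose subtree has more than $|U|/F$ remaining vertices, and remove those vertices. Close the at most $F$ marked nodes under lowest common ancestors, and let $Z$ be the union of their bags. Each remaining subtree is adjacent to at most two marked nodes.

There are at most $h=\lceil\log_F n\rceil+1$ levels. Let $\beta=25(w+1)$. A set $U$ at depth $j\in\{0,\dots,h-1\}$ has *budget* $b(U)=\beta^{h-j}|U|$.

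**Algorithm 1: Serve$(U,\mathcal P)$**

*Require:* a pool $\mathcal P$ of at least $2b(U)$ pieces.

1. Split $U$ as above. Run Equalize for $Z$ on $\mathcal P$, with $d_z=1+\sum_{i:\,z\in Z_i}b(U_i)$. Skip this run if $Z$ is empty.
2. For $i=1,\dots,t$, run Serve on $U_i$. Its pool consists of the pieces of $\mathcal P$ not yet touched, and the tokens of $Z_i$ not touched by earlier parts.
3. Give each $z\in Z$ one of her tokens that no part has touched.

A piece of $\mathcal P$ counts as touched if Equalize or a recursive call touches it. Put
$$f=\beta^h,\qquad g=2hF(w+1).$$
Both are $O^*(1)$.

We also need to control which parts of a piece are trimmed. A *system of handles* gives, for each agent $z$ and pool piece $P$, a subpiece $H_z(P)\subseteq P$ such that
$$v_z(P\setminus H_z(P))\le v_z(P')\quad\text{for all pool pieces }P'.$$

**Theorem 3.** *For $m$ agents and a pool of at least $M=2fm$ pieces, Serve makes $O^*(m^2)$ expected queries. It returns an envy-free allocation $A_i\subseteq P_i$, where the $P_i$ are distinct touched pool pieces. At most $fm$ pieces are touched. Moreover:*

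*(a) $v_i(A_i)\ge v_i(P)$ for every agent $i$ and every untouched piece $P$.*

*(b) Given a system of handles, we can ensure that each $P_i\setminus A_i$ lies in the handles of at most $g$ agents.*

*Proof.* We show by induction that a call on $U$ touches at most $b(U)$ pieces, is envy-free on $U$, and satisfies (a).

The total demand is $D\le|Z|+(2w+2)\sum_i b(U_i)$. Hence
$$12D+\sum_i b(U_i)\le12|Z|+(24w+25)\sum_i b(U_i)\le b(U).$$
This bounds the number of touched pieces, and shows that all pools are large enough. Each $z$ keeps an untouched token, by the choice of $d_z$.

Every piece allocated in this call lies inside a token or inside a piece that Equalize left untouched. So no agent of $Z$ is envious. A token finally given to an agent of $Z_i$ was in the pool of $U_i$ and stayed untouched. By (a), nobody in $U_i$ envies it.

Arcs inside a part are covered by induction. An arc from $U_i$ to a later part occurs only at the top level. There, every piece in the later pool was offered to $U_i$ and left untouched, so (a) applies again. Finally, a piece of $\mathcal P$ that is never touched was offered to Equalize and to every part. This gives (a) for $U$.

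For (b), order each piece before a run of Equalize so that its portions in the handles of $Z$ come first. Some original pool piece is never touched, so every $\theta_z$ is at least $z$'s value of it. The cuts therefore stay within these handles. Each final piece passes through at most $h$ runs, each with at most $2F(w+1)$ agents.

There are at most $m$ runs of Equalize, and their demands total at most $fm$ at each depth. Recording a token costs $O(m)$. This gives the query bound. ∎

## 4 Complete Envy-Freeness on Graphs of Small Width

The protocol has two tasks. It must split the agents into two sides with a positive advantage on every arc between them. It must also make the residue smaller than this advantage.

We may assume that $n$ is large and that $f,g\le n$, since otherwise the bound we want follows from [4]. The current group has $m$ agents, where $2\le m\le n$. As before, $M=2fm\le2n^2$.

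### 4.1 Shrinking the Residue

**Lemma 4 (Shrink).** *Given a nonempty piece $E$ and $0<\varepsilon\le1/2$, we can allocate part of $E$ without envy so that each agent $i$ values the rest at most $\varepsilon v_i(E)$. The expected cost is $O^*(m^2\log(1/\varepsilon))$.*

*Proof.* Let $\mu=\sum_i v_i/v_i(E)$. It suffices to allocate a $1/(16f)$ fraction of the $\mu$-mass of the current residue $E'$ with $O^*(m^2)$ queries, and to repeat this $O(f\log(m/\varepsilon))$ times.

Let $L=Cg^2\lceil\log n\rceil$ for a large constant $C$, and let $\tau=\mu(E')/(ML)$. Start with the single cell $E'$. While a cell has mass above $\tau$, ask each agent to halve it. Cut it at a weighted median of these marks, weighting each agent by her contribution to its mass. Both sides keep at least a quarter of the mass. We end with between $ML$ and $4ML$ cells, each of mass above $\tau/4$.

Form $M$ disjoint pieces at random, each of $L$ cells. By Hoeffding's inequality for sampling without replacement, the following holds with high probability for some integer $t=O(\sqrt{L\log n})$. For every agent and every $r$, the numbers of her $r$ best cells in any two pieces differ by at most $t$. We can check this without queries, and resample if necessary.

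It follows that her $(j+t)$-th best cell in one piece is worth no more than her $j$-th best cell in any other. So her $t$ best cells in each piece form a system of handles. Run Serve. For large $C$ we have $gt\le L/2$, so each agent keeps at least $L/2$ whole cells. The allocated mass is at least $mL\tau/8=\mu(E')/(16f)$. ∎

### 4.2 Turning Disagreement into an Advantage

View a piece $E$ as a circle, parametrized by $v_i$. A uniformly placed arc of $i$-value $x$ covers each point with probability $x/v_i(E)$. Suppose that everyone values $E$ at most $1$. By Markov's inequality, $O(1)$ expected trials give such an arc $I$ with
$$\sum_j v_j(I)\le 2nx/v_i(E).\tag{1}$$

We begin by setting aside a *reserve* $R$. Normalize the current cake to value $1$. For each agent in turn, remove an arc satisfying (1) with $x=1/(8n^2)$. While everyone values the remainder at least $1/2$, each arc is worth at most $1/(2n)$ to anyone. So this condition holds throughout.

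Let $C'$ be the cake outside $R$. From now on normalize $v_i(C')=1$. Then $1/(8n^2)\le v_i(R)\le1$.

A *witness with gap $\delta>0$* consists of agents $p,q$ and two disjoint pools $\mathcal H,\mathcal L$ in $C'$, each of $M$ pieces. For all $P\in\mathcal H$ and $P'\in\mathcal L$, we require
$$v_p(P)\le v_p(P')\qquad\text{and}\qquad v_q(P)\ge v_q(P')+\delta.$$

**Lemma 5 (Separate).** *Given a witness with gap $\delta$, we can find an envy-free allocation of part of the two pools and $R$, and a partition of the agents into nonempty sets $S,T$. Every arc between $S$ and $T$, in either direction, has advantage at least $\sigma=\delta n^{-O(\log n)}$. The expected cost is $O^*(m^2)$.*

*Proof.* Put $\gamma=n^{-6}$. For $0<\eta\le n^{-4}$, we first construct an *$\eta$-payment*. This is an envy-free allocation from $R$ in which every agent values her own share in $[\gamma\eta,\eta]$.

Let $Y$ be the set of agents not yet paid. Each agent of $Y$ cuts $\lceil M/|Y|\rceil$ disjoint arcs of own value $\gamma\eta$ from the unused reserve, using (1). As long as everyone values the unused reserve at least $1/(16n^2)$, each arc is worth at most $32\eta/n^3\le\eta/n$ to anyone.

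Run Serve on these arcs for all $m$ agents. It touches at most $M/2$ arcs, so at least half of the agents in $Y$ have an untouched arc of their own. By Theorem 3(a), they receive at least $\gamma\eta$, and we count them as paid. After at most $\log m+1$ runs everyone is paid, and nobody has more than $\eta$. We make $O(\log n)$ payments below. They use value $O(n^{-5}\log^2n)$ in all, so the reserve stays large enough.

Now run Serve on $\mathcal H$ and on $\mathcal L$, obtaining allocations $A$ and $B$. Put $a_i=v_i(A_i)-v_i(B_i)$. By Theorem 3(a), $a_q\ge\delta$ and $a_p\le0$. Let $\eta=\min\{\delta/2,n^{-4}\}$, and merge an $\eta$-payment into $B$. Now $a_q\ge\omega$ and $a_p\le-\omega$, where $\omega=\gamma\eta$.

Call $i$ *settled* if $|a_i|\ge\omega$. Put $\omega'=\gamma\omega/4$, and do the following.

- If at least half of the unsettled agents have $|a_i|\ge\omega'$, change nothing.
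- Otherwise merge an $(\omega/2)$-payment into $B$. Every agent who had $|a_i|<\omega'$ now has $a_i\le-\omega'$. Every settled agent keeps her sign and has $|a_i|\ge\omega/2$.

Replace $\omega$ by $\omega'$. The number of unsettled agents has at least halved. After at most $\log m+1$ repetitions, everyone is settled. Let $\sigma$ be the final $\omega$.

Give $A_i$ to the agents of $S=\{i:a_i>0\}$, and $B_i$ to the others, who form $T$. Then $q\in S$ and $p\in T$. There is no envy within a side. For an arc $(i,j)$ from $S$ to $T$,
$$v_i(B_j)\le v_i(B_i)\le v_i(A_i)-\sigma.$$
The other direction is symmetric. ∎

A single piece on which two agents disagree strongly yields a witness.

**Lemma 6.** *If $E\subseteq C'$ has $v_q(E)\ge16v_p(E)$ and $v_q(E)\ge n^{-11}$, then $O^*(m^2)$ queries give a witness with gap at least $n^{-14}$.*

*Proof.* Agent $q$ cuts $E$ into $2M$ parts of value $a=v_q(E)/(2M)$. At least $M$ of them are worth at most $a/8$ to $p$. These form $\mathcal H$.

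The piece $C'\setminus E$ is worth at least $15/16$ to $p$, and no more to $q$ than to $p$. Let $x=v_q(E)/8$. Agent $p$ repeatedly halves this piece, keeping the half that $q$ values less, until her value lies in $[x,2x)$. She then cuts from it $2M$ parts of value $a/8$. Together they are worth at most $2x=Ma/2$ to $q$. So at least $M$ of them are worth at most $a/2$ to $q$. These form $\mathcal L$, and the gap is $a/2\ge n^{-14}$. ∎

### 4.3 Pieces on Which the Agents Nearly Agree

Fix an agent $o$. Let $Q\subseteq C'$ be a piece, viewed as a circle parametrized by $v_o$, and put $s=v_o(Q)/n^5$. The *coin* $I(x,u)$ is the arc that starts at $x$ and has *size*, or $o$-value, $u$. Positions $x$ are drawn uniformly. We write $v(I)$ for the vector of all agents' values, and $\|\cdot\|$ for the maximum norm.

**Lemma 7.** *With $O(m)$ queries we can find $\delta\ge0$, a coin $I_0$ of size $s$, an agent $q$, a size $t\le2s$ and a number $a$, such that the following hold with probability at least $0.95$. Here $\rho=v(I_0)/s$.*

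*(i) For each $u\in[0,s]$, we have $\Pr_x[\|v(I(x,u))-\rho u\|\le22\delta]\ge0.96$.*

*(ii) The events $v_q(I(x,t))\le a$ and $v_q(I(x,t))\ge a+\delta$ each have probability at least $10^{-6}/n$ over $x$.*

*Proof.* A *trial* draws $t$ uniformly from $[0,2s]$, draws two positions $x,x'$, and measures $\|v(I(x,t))-v(I(x',t))\|$. Make $1000$ trials, and let $\delta$ be the largest outcome. Let $t$ and $q$ be the size and agent that attain it, and let $a$ be the smaller of her two values.

For any distribution, a sample $V$ satisfies $\Pr[V'\le V\mid V]<\alpha$ with probability at most $\alpha$, where $V'$ is an independent copy. The same holds for the upper tail. A union bound over trials, positions, agents and tails shows that (ii) fails with probability at most $0.004$.

Except with probability $0.99^{1000}$, a fresh trial exceeds $\delta$ with probability at most $0.01$. Assume this. Given $u\le s$, draw $t'$ uniformly from $[u,2s]$, and write
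$$I(x,u)=I(x,t')\setminus I(x+u,t'-u).$$
The densities of $t'$ and $t'-u$ are at most twice that of a trial size. So two random coins of size $u$ differ by more than $2\delta$ with probability at most $0.04$. Fixing a suitable second coin gives a vector $y(u)\in[0,1]^m$ with
$$\Pr_x[\|v(I(x,u))-y(u)\|>2\delta]\le0.04.\tag{2}$$

If $u+u'\le s$, some position satisfies all three estimates for $I(x,u)$, $I(x+u,u')$ and their union. Hence $\|y(u)+y(u')-y(u+u')\|\le6\delta$.

Let $e(u)=y(u)-(u/s)y(s)$, so that $e(s)=0$, and let $K=\sup_u\|e(u)\|<\infty$. For $u\le s/2$, doubling $u$ gives $\|e(u)\|\le K/2+3\delta$. For $u>s/2$, we get $\|e(u)\|\le\|e(s-u)\|+6\delta\le K/2+9\delta$. Thus $K\le18\delta$.

Finally, draw $I_0$ at random. By (2), $\|\rho s-y(s)\|\le2\delta$ with probability at least $0.96$. Adding the three errors gives (i). ∎

We will keep at most $4M$ coins from a given $Q$, and reject any coin that overlaps one already kept. A random coin overlaps with probability at most $32/n^3$. So if $\delta>0$, property (ii) gives a witness with gap $\delta$ and $p=o$ in $O(Mn)$ expected queries. Only $o$ and $q$ are asked about the rejected coins.

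The next lemma produces many coins that meet a bound for every agent, with equality for the *same* agent.

**Lemma 8.** *Suppose that (i) holds with an error $\Delta\le s/1000$ in place of $22\delta$, and that $1/16\le\rho_i\le16$ for all $i$. Let $\tau$ be a vector. Put $u=\min_i\tau_i/\rho_i$ in the* lower *version, and $u=\max_i\tau_i/\rho_i$ in the* upper *version. Suppose that $s/4\le u\le3s/4$.*

*With probability at least $0.95$, $O(Mn\log n)$ queries give an agent $r$ and a pool of $M$ new coins $P$ such that:*

*(a) $v_r(P)=\tau_r$. For all $i$, we have $v_i(P)\le\tau_i$ in the lower version, and $v_i(P)\ge\tau_i$ in the upper version.*

*(b) $|v_i(P)-\rho_iu|\le257\Delta$ for all $i$.*

*(c) There is a system of handles $H(P)$, common to all agents, with $v_i(H(P))\le1026\Delta$.*

*Proof.* Call $x$ *good* if the estimate in (i) holds at the three sizes $u-48\Delta$ and $u\pm16\Delta$. This has probability at least $0.88$, and takes $O(m)$ queries to check.

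Agent $i$'s *mark* at $x$ is the least size at which her value of the coin reaches $\tau_i$, or $\infty$ if there is none. Rank the marks in increasing order in the lower version, and in decreasing order in the upper version, breaking ties by index. The first agent *wins* at $x$, and $P$ is the coin ending at her mark.

At a good position, each $i$ values the coin of size $u-16\Delta$ at most $\rho_iu$, and the coin of size $u+16\Delta$ at least $\rho_iu$. So the winning mark lies between these sizes. This gives (b), and gives (a) for the winner. Let $H(P)=P\setminus I(x,u-48\Delta)$. Then $v_i(H(P))\le64\rho_i\Delta+2\Delta$. For a coin $P'$ from any good position,
$$v_i(P\setminus H(P))\le\rho_i(u-48\Delta)+\Delta\le\rho_i(u-16\Delta)-\Delta\le v_i(P').$$
This proves (c).

It remains to find many good positions with the same winner. To test $x$ for an agent $r$, ask for her mark, and then ask the others in random order until one beats her. If nobody does, check that $x$ is good. If $r$ has rank $j$, this costs $O(m/j)$ in expectation.

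Let $c_r$ be the expected cost of this test at a random position. Let $p_r$ be the probability that the position is good and $r$ wins. Summing over the ranks gives $\sum_r c_r=O(m\log m)$. Also $\sum_r p_r\ge0.88$.

Choose $r$ as the winner at a random good position. Each $r$ is chosen with probability proportional to $p_r$. Therefore
$$\mathbb E[c_r/p_r]=O(m\log m),\qquad \Pr[p_r<1/(100n)]\le0.012.$$
When $p_r\ge1/(100n)$, rejecting overlaps at most halves the chance of success. Collecting $M$ coins then costs at most $2Mc_r/p_r$ in expectation. Markov's inequality completes the proof. ∎

### 4.4 The Protocol

Serve needs spare pieces, so it always leaves cake over. Our protocol arranges for this leftover to be a valid share for some agent $r'$. It replaces a share that $r'$ already holds. That share was cut from a piece that is valid for another agent $r$, who has been left one piece short. Only small trimmings then remain.

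**Algorithm 2: Divide$(N,C)$**

*Require:* a nonempty set $N$ of $m$ agents, and a piece $C$. If $m=1$, give $C$ to that agent and stop.

1. Set aside the reserve. Agent $o$ cuts disjoint pieces $Q_1,Q_2\subseteq C'$ of values $1/2$ and $n^{-6}$. Their coin scales are $s_1=n^{-5}/2$ and $s_2=n^{-11}$. Apply Lemma 7 to both, obtaining $\rho^1,\delta_1$ and $\rho^2,\delta_2$. Put $\delta=\max\{\delta_1,\delta_2\}$ and $\Delta=22\delta$.
2. Suppose that some $v_i(Q_2)>16n^{-6}$, or some $\rho^j_i\notin[1/16,16]$. Apply Lemma 6 to $Q_2$ or to the corresponding coin $I_0$, run Separate, and go to step 8.
3. If $\delta>0$, draw a witness with gap $\delta$ from the piece $Q_j$ that attains it, and run Separate. If $\delta>n^{-12}$, go to step 8.
4. Apply the lower version of Lemma 8 to $Q_1$ with $\tau=\rho^1s_1/2$. Run Serve on the pool to get an allocation $B$. Put $\theta_i=v_i(B_i)$.
5. Apply the lower version to $Q_1$ with $\tau=\theta$, obtaining an agent $r$ and a pool. Run Serve with its handles to get $A_i\subseteq P_i$. Put $\theta'_i=v_i(A_i)$. Set all the $P_i$ aside, and return $B_r$ to the cake.
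6. Let $W$ be the cake that is neither allocated nor set aside in step 5, including the unused reserve. Order it with $W\cap Q_2$ first. Let $W_0$ be its longest prefix with $v_i(W_0)\le\theta'_i+m\rho^2_is_2/2$ for all $i$. Shrink $W\setminus W_0$ to a piece $J$ worth at most $s_2/64$ to everyone. Put $W'=W_0\cup J$.
7. Apply the upper version to $Q_2$ with $\tau_i=(v_i(W')-\theta'_i)/m$, obtaining an agent $r'$ and a pool. Run Serve with its handles, and allocate the resulting pieces $A'_i\subseteq P'_i$. Put $X=W'\setminus\bigcup_iP'_i$. Give $X$ to $r'$ in place of $A_{r'}$. Give $P_{r'}$ to $r$ in place of $B_r$.
8. If the residue is empty, stop. Otherwise Shrink it until it is worth at most $\sigma$ to everyone. Run Divide on it for the smaller of $S$ and $T$, and add the resulting shares to their bundles.

The witness drawing in step 3 and each use of Lemma 8 have a budget of $O(Mn\log n)$ queries. If a budget is exceeded, we discard the work of the current call and restart it.

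**Theorem 9.** *For $n$ hungry agents on a directed graph of width at most $w$, Divide returns a complete envy-free allocation using*
$$n^2\cdot2^{O(\sqrt{\log n\log w})}$$
*queries in expectation.*

*Proof.* **The steps are well defined.** In step 2, the offending piece satisfies Lemma 6 for agents $i$ and $o$, in one order or the other.

If we reach step 4, then $\Delta\le22n^{-12}\le s_2/1000$, and all $\rho^j_i$ lie in $[1/16,16]$. By Theorem 3(a), each agent's value for her share from Serve lies between her least and greatest values in the pool. So Lemma 8(b) gives $|\theta_i-\rho^1_is_1/2|\le257\Delta$. The number $u$ in step 5 is therefore $s_1/2\pm O(\Delta)$, which is in the required range. It also follows that
$$\theta'_i\ge s_1/100\ge16n^{-6}\ge v_i(Q_2).$$

Hence $W_0$ contains $W\cap Q_2$. Agent $o$ values $W$ at least $1/3$, so $W_0\ne W$, and one of the inequalities defining $W_0$ is tight. In step 7 we get
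$$\frac{s_2}{2}\le\max_i\frac{\tau_i}{\rho^2_i}\le\frac{s_2}{2}+\frac{16}{m}\cdot\frac{s_2}{64}\le\frac{3s_2}{4}.$$
The new coins avoid all earlier coins in $Q_2$, so they lie in $W'$.

**Step 7 preserves envy-freeness.** By Lemma 8(a),
$$v_i(X)\le v_i(W')-m\tau_i=\theta'_i,$$
with equality for $i=r'$. Replacing $A_{r'}$ by $X$ thus leaves every agent's value of her own share in $A$ unchanged, and nobody envies $X$.

Likewise, $v_i(P_{r'})\le\theta_i$ for all $i$, with equality for $i=r$. So $B$ stays envy-free when $P_{r'}$ replaces $B_r$. The overall allocation is a merger of envy-free allocations on disjoint parts of the cake.

**The residue is small.** After step 7, the residue consists only of the trimmings $P_i\setminus A_i$ for $i\ne r'$, and $P'_i\setminus A'_i$ for all $i$. By Theorem 3(b) and Lemma 8(c), each agent values it at most $2052m\Delta=O(n\delta)$.

If $\delta=0$, the residue is empty, and we are done. Otherwise Separate has given $\sigma=\delta n^{-O(\log n)}$. If we came to step 8 directly from step 2 or 3, then $\sigma\ge n^{-O(\log n)}$, and the residue is worth at most $2$. In every case, step 8 needs Shrink only with $\log(1/\varepsilon)=O(\log^2n)$.

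**The recursion is correct.** Every arc between $S$ and $T$ still has advantage at least $\sigma$, because we have only merged in envy-free allocations. The smaller side divides a piece worth at most $\sigma$ to everyone. So no agent on the larger side becomes envious. Arcs leaving the smaller side only gain advantage, and arcs within it are covered by induction.

These arguments use only inequalities that the protocol checks, such as the goodness of each kept position. Thus any returned allocation is complete and envy-free.

**The cost.** Both uses of Lemma 7 succeed with probability at least $0.9$. Given this, the witness drawing and the three uses of Lemma 8 each finish within their budgets with probability at least $0.95$. An attempt therefore succeeds with probability at least $0.7$, and its expected cost is $O^*(n^2)$. The group at least halves in each recursive call, so there are at most $\log n$ nontrivial calls. ∎

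**Corollary 10.** *If $w=n^{o(1)}$, the expected query complexity of complete envy-free division on directed graphs of width at most $w$ is $n^{2+o(1)}$. The upper bound holds in particular on every undirected graph of treewidth $n^{o(1)}$.*

*Proof.* Combine Theorem 9 with Proposition 1 and the example that follows it. ∎

## 5 Conclusion

We have shown that exact and complete envy-free division needs only nearly quadratically many queries on networks of small width, and that this exponent is optimal for the class. Our matching lower bound uses a dense directed graph, so trees may admit a still faster protocol. The theorem gives no improvement for the complete graph, whose width is linear. It also remains open whether the same bound can be achieved deterministically.
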